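\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\forces}{\Vdash}
\newcommand{\MAc}{\mathsf{MA}(\mathrm{countable})}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Disjoint tilings of $\ell_1(\kappa)$ in random extensions]
{On disjoint tilings of $\ell_1(\kappa)$ in random extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
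Koszmider and Szewczak proved that for $\kappa=\omega_1,\omega_2$ the continuum
can be arbitrarily large while $\ell_1(\kappa)$ has a normal disjoint tiling by
star-shaped bodies $X+B$, where $X$ is compact and $B$ is the unit ball.
We give a short proof of this theorem: we run Klee's construction on
probability measures instead of points, and then add random reals.

The proof needs no fusion arguments and no division into cases. It applies
to every cardinal $\kappa$ of uncountable cofinality, which is the largest
possible range. In particular, it answers the question of Koszmider and Szewczak
about $\kappa=\omega_n$ for $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Sierpi\'nski showed in \cite{sierpinski} that a partition of $\R$ into at least two
closed sets must be uncountable. Such a partition need not have cardinality
$2^\omega$: by a theorem of Stern \cite{stern}, one of cardinality $\omega_1$ can
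exist while the continuum hypothesis fails. More on these partitions can be found
in \cite{miller} and \cite{brian}.

Tilings lead to a geometric version of this phenomenon. A \emph{body} in a normed
space is a nonempty set equal to the closure of its interior, and a
\emph{disjoint tiling} by bodies is a partition of the space into bodies, called tiles.
It is \emph{normal} if, for some fixed $0<r<R$, each tile includes a ball of radius $r$
and lies in a ball of radius $R$. A set is \emph{star-shaped} if one of its points is
joined to all the others by segments lying in the set.

Klee \cite{klee} partitioned the Banach space $\ell_1(\kappa)$ into closed unit balls
whenever $\kappa^\omega=\kappa$. Below the continuum balls do not suffice, as shown by
De Bernardi, Russo, Sezgek and Somaglia \cite{russo}. Nevertheless, Koszmider and
Szewczak \cite[Theorem 1.1]{ks} found that a tiling of Klee's type can exist there
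if the centers of the balls are replaced by compact sets. Their result is the case
$\kappa\in\{\omega_1,\omega_2\}$ of the following theorem.

\begin{theorem}\label{thm:main}
Let $\kappa<\lambda$ be cardinals of uncountable cofinality. It is consistent that
$2^\omega=\lambda$ and $\ell_1(\kappa)$ has a normal disjoint tiling by star-shaped
bodies $X+B$, where the sets $X$ are norm compact and $B$ is the closed unit ball of
$\ell_1(\kappa)$. More precisely, this holds after adding first $\kappa$ Cohen reals
and then $\lambda$ random reals to a model of $\mathsf{GCH}$.
\end{theorem}
\begin{proof} The proof is completed in Section \ref{sec:proof}.
\end{proof}

Taking $\kappa=\omega_n$ gives a positive answer to Question 1.3(1) of \cite{ks} for
each $n\geq3$. No other infinite $\kappa$ can be allowed in Theorem \ref{thm:main}:
Sierpi\'nski's theorem excludes $\kappa=\omega$, and \cite[Theorem 1.2]{ks} excludes
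the uncountable cardinals of countable cofinality. We do not address Question 1.3(2)
of \cite{ks}, which concerns more general star-shaped tiles in $\ell_1(\omega_\omega)$.

Let us describe the proof and the origin of its ingredients. Klee goes through all
points $y$ of the space and, if $y$ is not yet covered, adds the unit ball centered at
$y+1_\gamma$, where $1_\gamma$ is the unit vector of a coordinate not used so far.
Koszmider and Szewczak go through names in a product of Sacks forcings, trap each name
in a compact set $Y$, and add the tile $Y+1_\gamma+B$. We keep from \cite{ks} this form
of the tiles, and the plan of preparing them before the continuum is enlarged.
In \cite{ks} the set $Y$ is built by fusion from coded closed approximations, and
$\kappa=\omega_2$ requires a further $\sigma$-closed forcing, whose chain condition
comes from a $\Delta$-system argument on the supports of the compact sets.

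We go through probability measures instead. Then $Y$ is just a compact set of positive
measure which misses the earlier tiles. If there are countably many earlier tiles,
it exists by regularity of the measure. If there are more, it is provided by a
countable partial order, as in Miller's theorem that a union of fewer than
$\mathrm{cov}(\mathcal M)$ closed null sets is null (see \cite[Theorem 1.1(3)]{bs}).
The resulting tiling survives the addition of random reals, because a random name
for a point has a distribution, and the construction has taken care of it.
The use of random reals to preserve a partition of $\R$ into closed sets is due to
Stern \cite{stern} and is also credited to Kunen (cf.\ \cite{miller}).
What is new here is the combination of these ideas. No result of \cite{ks} is used
in the proof.

The application to approximation theory observed in \cite{ks} extends with the theorem.
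Let $C$ be the union of the compact sets $X$. A point of the tile $X+B$ has a nearest
point in $X$, at distance at most $1$, and is at distance greater than $1$ from the
other compact sets. So every point of $\ell_1(\kappa)$ has a nearest point in $C$.
No choice of nearest points is continuous, for it would map a connected space onto
the disconnected set $C$.

Section \ref{sec:prelim} lists the textbook facts that we need and checks the shape of
the tiles. Section \ref{sec:main} contains the construction
(Proposition \ref{prop:family}) and the proof that it survives random forcing.

\section{Preliminaries}\label{sec:prelim}

We write $B$ for the closed unit ball of $\ell_1(\kappa)$, and $1_\gamma$ for the
$\gamma$-th unit vector. For $X\subseteq\ell_1(\kappa)$, the set $\supp(X)$ consists of
the coordinates at which some element of $X$ is nonzero. It is countable if $X$ is
separable, in particular if $X$ is compact. The axiom $\MAc$ says that for every
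countable partial order and every family of fewer than $2^\omega$ of its dense subsets
there is a filter meeting all these subsets.

We use three standard facts. For the first see \cite[Section 17]{kechris}, and for the
other two see \cite[Chapter 15]{jech} and \cite[Sections 7 and 11]{blass}.

\begin{enumerate}
\item[(F1)] A finite Borel measure on a Polish space is outer regular with respect to
open sets and inner regular with respect to compact sets.

\item[(F2)] Assume $\mathsf{GCH}$ and let $\kappa<\lambda$ have uncountable cofinality.
Adding $\kappa$ Cohen reals preserves cardinals and cofinalities, and forces
$2^\omega=\kappa$, $\lambda^\omega=\lambda$ and $\MAc$.

\item[(F3)] Let $m$ be the usual product measure on $\{0,1\}^\lambda$. The forcing
$\BB_\lambda$ for adding $\lambda$ random reals consists of the measurable sets of
positive measure, ordered by inclusion modulo null sets. It is ccc, and if
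$\lambda^\omega=\lambda$, then it forces $2^\omega=\lambda$.
\end{enumerate}

Note that (F2) does not require $\kappa$ to be regular. A countable partial order
and fewer than $\kappa$ of its dense subsets lie in the extension by fewer than $\kappa$
of the Cohen reals, and any remaining Cohen real yields a filter generic over that
extension.

The geometry of the tiles is covered by the following observation
(cf.\ \cite[Lemma 2.4]{ks}).

\begin{lemma}\label{lem:tile}
Suppose that $X\subseteq\ell_1(\kappa)$ is compact, $\diam(X)\leq1$ and $x_0\in X$. Then
$$X+B=\{y\in\ell_1(\kappa):\dist(y,X)\leq1\},$$
this set is a star-shaped body, and $x_0+B\subseteq X+B\subseteq x_0+2B$.
\end{lemma}

\begin{proof}
Distances to a compact set are attained. This gives the equality and shows that $X+B$
is closed. The rest follows since $X+B$ is the union of the balls $x+B$ for $x\in X$,
each of which is a convex body of diameter $2$ containing $x_0$.
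\end{proof}

\section{The consistency result below the continuum}\label{sec:main}

\subsection{Avoiding closed null sets}

\begin{lemma}[$\MAc$]\label{lem:avoid}
Suppose that $\mu$ is a Borel probability measure on a compact metric space $K$, and
$\F$ is a family of fewer than $2^\omega$ closed $\mu$-null subsets of $K$.
Then there is a compact set $Y\subseteq K\setminus\bigcup\F$ with $\mu(Y)>0$.
\end{lemma}

\begin{proof}
Let $\U$ be a countable base of $K$ which contains $\emptyset$ and is closed under
finite unions. Order
$$\PP=\{U\in\U:\mu(U)<1/2\}$$
by reverse inclusion. For $F\in\F$ the set $\{U\in\PP:F\subseteq U\}$ is dense.
Indeed, given $U\in\PP$, outer regularity and the compactness of $F$ yield $U'\in\U$
with $F\subseteq U'$ and $\mu(U')<1/2-\mu(U)$, and then $U\cup U'\in\PP$.

Let $H\subseteq\PP$ be a filter meeting all these dense sets. The open set $\bigcup H$
includes $\bigcup\F$. It is a countable directed union of sets of measure less than
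$1/2$, so its measure is at most $1/2$. Put $Y=K\setminus\bigcup H$.
\end{proof}

\subsection{Klee's construction for measures}

By a \emph{test} we mean a pair $(K,\mu)$, where $K\subseteq\ell_1(\kappa)$ is compact,
$\diam(K)\leq1$, and $\mu$ is a Borel probability measure on $K$.

\begin{proposition}[$\MAc$]\label{prop:family}
Let $\kappa=2^\omega$. There is a family $\X$ of nonempty compact subsets of
$\ell_1(\kappa)$, each of diameter at most $1$, such that
\begin{enumerate}
\item $\dist(X,Z)>2$ for distinct $X,Z\in\X$,
\item for every test $(K,\mu)$ there is $X\in\X$ with $\mu(K\cap(X+B))>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $\ell_1(\kappa)$ has $\kappa^\omega=\kappa$ points. A compact set is the
closure of a countable set, and a Borel probability measure on it is determined by its
values on a countable base closed under finite unions. So we can list all tests as
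$(K_\alpha,\mu_\alpha)$ for $\alpha<\kappa$.

We build $\X$ by recursion, adding at most one set at each stage $\alpha<\kappa$.
Let $\X_\alpha$ be the family of sets added before stage $\alpha$, so that
$|\X_\alpha|<\kappa$. If some member of $\X_\alpha$ already witnesses (2) for
$(K_\alpha,\mu_\alpha)$, we add nothing. Otherwise the closed sets
$K_\alpha\cap(Z+B)$ for $Z\in\X_\alpha$ are $\mu_\alpha$-null, and Lemma \ref{lem:avoid}
gives a compact set $Y\subseteq K_\alpha$ of positive measure which misses all of them.
Since compact sets have countable supports and $\kappa$ is uncountable, there is
$$\gamma\in\kappa\setminus\Big(\supp(Y)\cup\bigcup_{Z\in\X_\alpha}\supp(Z)\Big).$$
We add the set $X=Y+1_\gamma$, which is compact and has diameter at most $1$.

As $Y\subseteq X+B$, the set $X$ witnesses (2) for $(K_\alpha,\mu_\alpha)$.
If $y\in Y$ and $z\in Z\in\X_\alpha$, then $y(\gamma)=z(\gamma)=0$ and $y\notin Z+B$, so
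$$\|(y+1_\gamma)-z\|=1+\|y-z\|>2.$$
By compactness $\dist(X,Z)>2$, and so (1) is maintained.
\end{proof}

\subsection{Random names for points}

The ground-model vectors of $\ell_1(\kappa)$ keep their norms in a forcing extension.
They form a dense subset of the new $\ell_1(\kappa)$, since they include all finitely
supported rational vectors. The next lemma is a form of the familiar correspondence
between random names and measurable functions. In it, $\check X$ names the
ground-model set $X$ itself.

\begin{lemma}\label{lem:name}
Suppose that $p\in\BB_\lambda$ and $p\forces\dot x\in\ell_1(\kappa)$. There is a
measurable function $f\colon p\to\ell_1(\kappa)$ with separable range such that for
every nonempty $X\subseteq\ell_1(\kappa)$ and every condition $q\subseteq p$,
$$\text{if }\ f[q]\subseteq X+B,\ \text{ then }\ q\forces\dist(\dot x,\check X)\leq1.$$
\end{lemma}

\begin{proof}
For $n\in\N$ choose a maximal antichain $\A_n$ below $p$ and ground-model vectors
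$d_{n,a}$, for $a\in\A_n$, such that
$$a\forces\|\dot x-\check d_{n,a}\|\leq2^{-n}.$$
The antichain is countable, so after changing its members by null sets we may assume
that it is a partition of $p$. Let $f_n\colon p\to\ell_1(\kappa)$ be equal to $d_{n,a}$
on each $a\in\A_n$.

If $a\in\A_n$ and $b\in\A_k$ have a non-null intersection, then they are compatible, and
so $\|d_{n,a}-d_{k,b}\|\leq2^{-n}+2^{-k}$. Hence, outside a single null set $N$, we have
$\|f_n(t)-f_k(t)\|\leq2^{-n}+2^{-k}$ for all $n,k$. Put $f=\lim_nf_n$ on $p\setminus N$
and $f=0$ on $N$. Then $f$ is measurable, has separable range, and satisfies
$\|f(t)-f_n(t)\|\leq2^{-n}$ for $t\in p\setminus N$.

Now suppose that $f[q]\subseteq X+B$ and fix $n$. If $a\in\A_n$ is compatible with $q$,
then by considering a point of $(a\cap q)\setminus N$ we get
$\dist(d_{n,a},X)\leq1+2^{-n}$. Therefore
$$a\forces\dist(\dot x,\check X)\leq1+2\cdot2^{-n}.$$
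Since $\A_n$ is a maximal antichain below $p$, the condition $q$ forces the same
inequality. As $n$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $W$ be obtained by adding $\kappa$ Cohen reals to a model of $\mathsf{GCH}$.
By (F2), Proposition \ref{prop:family} applies in $W$ and gives a family $\X$.
Let $G$ be $\BB_\lambda$-generic over $W$. By (F2) and (F3), cardinals and cofinalities
are preserved and $2^\omega=\lambda$ in $W[G]$.

For $X\in\X$ let $\overline X$ be the closure of $X$ in the space $\ell_1(\kappa)$ of
$W[G]$. The finite $\varepsilon$-nets of $X$ from $W$ show that $X$ is still totally
bounded, so $\overline X$ is compact. Taking closures changes neither diameters nor
distances. Thus, by Lemma \ref{lem:tile} and Proposition \ref{prop:family}(1), the sets
$$\overline X+B\qquad(X\in\X),$$
computed in $W[G]$, are pairwise disjoint star-shaped bodies, each including a ball of
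radius $1$ and lying in a ball of radius $2$.

It remains to see that they cover the space. Work in $W$, suppose that
$p\forces\dot x\in\ell_1(\kappa)$, and take $f$ from Lemma \ref{lem:name}.
Its distribution $\nu(A)=m(f^{-1}[A])$ is a nonzero finite Borel measure on the closure
of the range of $f$, which is a Polish space. This space is covered by countably many
closed balls of radius $1/2$, and one of them has positive measure. By (F1), that ball
includes a compact set $K$ with $\nu(K)>0$. Together with the normalized restriction
of $\nu$, the set $K$ forms a test. So by Proposition \ref{prop:family}(2) there is
$X\in\X$ such that
$$q=f^{-1}[K\cap(X+B)]$$
has positive measure. Then $q\leq p$, and $q\forces\dist(\dot x,\check X)\leq1$ by
Lemma \ref{lem:name}.

By genericity, every point of $\ell_1(\kappa)$ in $W[G]$ is at distance at most $1$
from some $X\in\X$, and so belongs to $\overline X+B$ by Lemma \ref{lem:tile}.
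\hfill$\square$

\end{document}
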